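# Non-trivial communication complexity does not imply Tsirelson's bounds for XOR games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perfect nonlocal boxes let two parties compute any Boolean function with one bit of communication. It has long been asked whether forbidding this collapse forces the quantum bounds on correlations. We show that it does not, for XOR games with eight or more inputs. Noisy inner-product boxes on $k$ bits can exceed Tsirelson's bound by a factor exponential in $k$, while linear communication lower bounds survive unlimited adaptive use of them. We also determine the collapse threshold for XOR boxes with $N$ inputs up to a constant factor. It is $\Theta(1/\sqrt{\log N})$; the previous lower bound was $1/\sqrt N$. The proof replaces a linear comparison between box-assisted and quantum bias, which is false, by a nonlinear curve. The two-input (CHSH) case remains open.

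## 1. The problem and previous results

An **XOR box** takes an input $u$ from Alice and an input $v$ from Bob. It returns signs $a,b\in\{\pm1\}$ with probability

$$P(a,b\mid u,v)=\tfrac14\bigl(1+ab\,c(u,v)\bigr).$$

Call it an **$(N,\beta)$-box** if Alice has at most $N$ possible inputs and $|c(u,v)|\le\beta\le1$ everywhere. Bob's input set may be any finite set. Two examples will be used.

- The **inner-product box** has $u,v\in\{0,1\}^k$ and $c=\beta(-1)^{u\cdot v}$. For $k=1$ this is the noisy Popescu–Rohrlich box.
- The **random access box** has $u\in[N]$, $v\in\{\pm1\}^N$ and $c=\beta v_u$. It simulates every $(N,\beta)$-box, because Bob can randomly round his column of $c/\beta$ to signs.

In a **protocol**, Alice holds $x$ and Bob holds $y$. They have shared randomness and any finite number of independent boxes. Each party queries the boxes adaptively, in an order of their own choosing. They exchange at most $m$ bits, in any number of rounds, and finally output signs $A$ and $B$. Ordinary computation, with Bob giving the answer, is the case $A=1$.

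A class of boxes **collapses communication complexity** if there are constants $m$ and $\delta>0$ with the following property. Every function $h:\{0,1\}^n\times\{0,1\}^n\to\{\pm1\}$, for every $n$, has an $m$-bit protocol with $h(x,y)\,\mathbb E[AB\mid x,y]\ge\delta$ on all inputs.

An **XOR game** consists of a distribution $\pi(x,y)$ and a sign function $h(x,y)$. The bias of a protocol is $\sum_{x,y}\pi(x,y)h(x,y)\mathbb E[AB\mid x,y]$. By Tsirelson's theorem [1], the best quantum bias without communication is

$$\varepsilon=\max_{\|\xi_x\|,\|\zeta_y\|\le1}\ \sum_{x,y}\pi(x,y)h(x,y)\langle\xi_x,\zeta_y\rangle. \tag{1}$$

**The question.** Must every box that exceeds a bound of the form (1) collapse communication complexity?

The following was known.

- Van Dam [2] proved collapse for perfect Popescu–Rohrlich boxes. Brassard et al. [3] proved it for $\beta>\sqrt{2/3}$ and asked whether it extends down to Tsirelson's bound $1/\sqrt2$. That gap is still listed as open in [4].
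- Shutty, Wootters and Hayden [5] studied the question for general games. They constructed games for which any super-quantum advantage causes collapse, and gave conditional evidence that CHSH is not such a game.
- Almost quantum correlations are post-quantum and do not cause collapse [6]. However, they satisfy every bound (1).
- Information causality [7] implies non-trivial one-way communication complexity [8]. Pompili and Weilenmann [9] recently found post-quantum correlations that obey it. This route is limited for the random access box: one bit of communication gives total information at least $N\beta^2/(2\ln2)$, so information causality fails once $\beta>1.18/\sqrt N$.

Let $\beta^*(N)$ be the supremum of those $\beta$ for which $(N,\beta)$-boxes do not cause collapse. Equivalently, it is the threshold of the random access box. To my knowledge, the best previous bounds were

$$N^{-1/2}\le\beta^*(N)\le O\bigl((\log N)^{-1/2}\bigr).$$

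The lower bound is the quantum value. The upper bound follows from the majority-vote argument of [3].

## 2. Results

For $N\ge2$ define

$$\beta_0(N)=\max_{0<t\le1}\ \sqrt t\;N^{-t/(1+t)}.$$

**Theorem 1.** Let $0<\beta<\beta_0(N)$, and put

$$\lambda=\frac{\beta}{\beta_0(N)},\qquad \Lambda=\max\{1,\beta\sqrt N\},\qquad \gamma=\frac{\ln(1/\lambda)}{\ln(\Lambda/\lambda)}\in(0,1].$$

In an XOR game of quantum bias $\varepsilon$, every $m$-bit protocol using $(N,\beta)$-boxes has bias at most

$$2^{m+1}\varepsilon^{\gamma}. \tag{2}$$

In particular, computing the inner product of $n$-bit strings with bias $\delta$ requires

$$m\ge\gamma n/2-\log_2(2/\delta).$$

Neither bound depends on the number of boxes or on the depth of the wiring.

**Theorem 2.** For $N\ge8$,

$$\frac1{2\sqrt{\log_2N-1}}\ \le\ \beta_0(N)\ \le\ \beta^*(N)\ \le\ \sqrt{\frac{\pi}{2(\log_2N-2)}}.$$

The ratio of the outer bounds tends to $\sqrt{2\pi}$. This closes the exponential gap above.

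**Corollary 3.** For every $k\ge3$, some noisy $k$-bit inner-product box exceeds Tsirelson's bound $2^{-k/2}$ and does not collapse communication complexity. The bound can be exceeded by a factor $\Omega(2^{k/2}/\sqrt k)$.

| Input bits $k$ | Tsirelson's bound | No collapse at $\beta=$ | Choice of $t$ |
|---|---|---|---|
| 3 | 0.3535… | 0.355 | 2/3 |
| 4 | 0.25 | 0.288 | 1/3 |
| 8 | 0.0625 | 0.188 | 1/7 |

### The method

The approach resembles that of Polyanskiy and Wu [10]. For channels with an average cost constraint, the linear contraction coefficient is useless, and they replace it by the nonlinear *Dobrushin curve*. In their Section 2.2 they bound this curve by cutting the input at an amplitude threshold. The bulk contributes a linear term and the tail contributes a small additive term.

Here the corresponding curve is the best box-assisted bias as a function of the quantum bias $\varepsilon$. Its linear coefficient is again useless. Multiplying the outputs of $r$ inner-product boxes gives bias $\beta^r$ in a game of quantum bias at most $N^{-r/2}$. The ratio is unbounded as soon as $\beta>N^{-1/2}$.

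To exclude collapse, however, the curve only needs to tend to zero with $\varepsilon$. We prove this by a bulk–tail split, with the degree in an expansion over the boxes playing the role of amplitude.

The new ingredient is the tail bound, which rests on a hypercontractive inequality for adaptive wirings (Lemma 4). Its proof adapts Bonami's induction [11]. Beigi and Gohari [12] previously used hypercontractivity to obtain monotones under wirings. The bulk is handled by the factorization norm, as in [13].

## 3. The expansion of a wiring

Fix $r$ boxes of type $(N,\beta)$, with matrices $c_1,\dots,c_r$. By adding unused inputs, assume that Alice's input set is $[N]$ for each box.

A deterministic **wiring** for Alice is a decision tree that queries every box once. The next box and its input are determined by the outputs seen so far. Thus her full output string $a\in\{\pm1\}^r$ determines her input string $u(a)\in[N]^r$. Bob's wiring likewise gives $v(b)$.

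Whoever queries a box first receives a uniform sign, and the other party's sign follows the conditional law. Multiplying these probabilities gives, for any two query orders,

$$P(a,b)=4^{-r}\prod_{j=1}^r\Bigl(1+a_jb_j\,c_j\bigl(u_j(a),v_j(b)\bigr)\Bigr). \tag{3}$$

Let $f(a)$ and $g(b)$ be real functions. In this section $\mathbb E_a$, $\Pr_a$ and $\mathbb E_b$ refer to uniform strings. For $S\subseteq[r]$ and $w\in[N]^S$, define

$$W(S,w)=\Pr_a\bigl[u_S(a)=w\bigr],$$

$$F(S,w)=\mathbb E_a\Bigl[f(a)\,\mathbf 1\{u_S(a)=w\}\prod_{j\in S}a_j\Bigr],$$

$$G(S,w)=\mathbb E_b\Bigl[g(b)\prod_{j\in S}b_j\,c_j\bigl(w_j,v_j(b)\bigr)\Bigr].$$

Expanding the product in (3) gives

$$\sum_{a,b}P(a,b)f(a)g(b)=\sum_{S,w}F(S,w)\,G(S,w). \tag{4}$$

The arrays $F$ and $W$ depend only on Alice's strategy, and $G$ depends only on Bob's. If $W(S,w)=0$ then $F(S,w)=0$, and such terms are omitted whenever $W$ appears in a denominator.

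**Lemma 4 (Alice's side).** Let $0<t\le1$ and $\theta=(1-t)/(1+t)$. Then

$$\sum_{S,w}t^{|S|}\,\frac{F(S,w)^2}{W(S,w)^{\theta}}\ \le\ \mathbb E_a f^2 .$$

*Proof.* We first prove a scalar inequality. Let $z_+,z_-$ be real and $q_+,q_-\ge0$, with $z_s=0$ whenever $q_s=0$. Write $\mathbb E_s$ for the average over $s=\pm$, and suppose $q=\mathbb E_s q_s>0$. We claim that

$$\frac{\left(\frac{z_++z_-}2\right)^2+t\left(\frac{z_+-z_-}2\right)^2}{q^\theta}\ \le\ \mathbb E_s\frac{z_s^2}{q_s^\theta}. \tag{5}$$

For $t=1$ this is an identity. Otherwise put $p=1+t\in(1,2)$. The two-point hypercontractive inequality [11, Chapter 9] states that

$$\left(\tfrac{z_++z_-}2\right)^2+(p-1)\left(\tfrac{z_+-z_-}2\right)^2\le\bigl(\mathbb E_s|z_s|^p\bigr)^{2/p}.$$

Since $\theta p/2=1-p/2$, Hölder's inequality gives

$$\mathbb E_s|z_s|^p=\mathbb E_s\Bigl[\Bigl(\frac{z_s^2}{q_s^\theta}\Bigr)^{p/2}q_s^{1-p/2}\Bigr]\le\Bigl(\mathbb E_s\frac{z_s^2}{q_s^\theta}\Bigr)^{p/2}q^{1-p/2}.$$

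Raise this to the power $2/p$ and use $2/p-1=\theta$. This proves (5).

Now induct on $r$. For $r=0$ both sides of the lemma equal $f^2$. For $r\ge1$, suppose Alice first queries box $j$ with input $u_0$. Each output $s=\pm$ leaves a wiring of the other boxes and a function $f_s$, with arrays $F_s$ and $W_s$.

Fix $S\not\ni j$ and $w\in[N]^S$. Put $z_s=F_s(S,w)$ and $q_s=W_s(S,w)$. Then

$$F(S,w)=\frac{z_++z_-}2,\qquad F\bigl(S\cup\{j\},(w,u_0)\bigr)=\frac{z_+-z_-}2 .$$

At both indices, $W$ equals $(q_++q_-)/2$. Any index that assigns another input to box $j$ has $F=W=0$.

Multiply (5) by $t^{|S|}$ and sum over $S\not\ni j$ and $w$. The left side becomes the sum in the lemma. By induction, the right side is at most $\mathbb E_s\mathbb E f_s^2=\mathbb E_af^2$. ∎

**Lemma 5 (Bob's side).** Let $\mu$ be any distribution on $[N]^r$, with marginals $\mu_S$. Then

$$\sum_{S,w}\mu_S(w)\,\beta^{-2|S|}\,G(S,w)^2\ \le\ \mathbb E_bg^2 .$$

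*Proof.* By linearity in $\mu$, it suffices to treat a point mass at a fixed $u\in[N]^r$. Given $b$, draw independent signs $\sigma_1,\dots,\sigma_r$ with

$$\mathbb E[\sigma_j\mid b]=b_j\,c_j\bigl(u_j,v_j(b)\bigr)/\beta .$$

This is possible because $|c_j|\le\beta$. Write $\sigma_S=\prod_{j\in S}\sigma_j$.

For nonempty $S$ we have

$$\mathbb E\sigma_S=\beta^{-|S|}\,\mathbb E_b\prod_{j\in S}b_jc_j\bigl(u_j,v_j(b)\bigr)=0 .$$

To see this, stop Bob just before he receives the output of the last box of $S$ that he queries. Every factor is then determined except that output, which is a fresh uniform sign.

Since $\sigma_S\sigma_T=\sigma_{S\triangle T}$, the variables $\sigma_S$ are orthonormal. Also $\mathbb E[g(b)\sigma_S]=\beta^{-|S|}G(S,u_S)$. Bessel's inequality completes the proof. ∎

**Proposition 6.** Let $0<\beta<\beta_0(N)$ and $|f|,|g|\le1$. For every integer $D\ge0$,

$$\sum_{|S|>D,\ w}|F(S,w)G(S,w)|\le\lambda^{D+1}, \tag{6}$$

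$$\sum_{S,w}F(S,w)^2\le1,\qquad \sum_{|S|\le D,\ w}G(S,w)^2\le\Lambda^{2D}. \tag{7}$$

*Proof.* Choose $t$ attaining $\beta_0(N)$, and let $\theta$ be as in Lemma 4. The weighted arithmetic–geometric mean inequality gives

$$W(S,w)^\theta N^{-(1-\theta)|S|}\le\theta\,W(S,w)+(1-\theta)N^{-|S|}.$$

The right side is $\mu_S(w)$, where $\mu$ is the mixture of the law of $u(a)$ and the uniform law, with weights $\theta$ and $1-\theta$. Lemma 5 therefore yields

$$\sum_{S,w}W(S,w)^\theta N^{-(1-\theta)|S|}\beta^{-2|S|}G(S,w)^2\le1 .$$

Combining this with Lemma 4 by Cauchy–Schwarz, we obtain

$$\sum_{S,w}\Bigl(\frac{\sqrt t\,N^{-(1-\theta)/2}}{\beta}\Bigr)^{|S|}\,|F(S,w)G(S,w)|\le1 .$$

Since $(1-\theta)/2=t/(1+t)$, the expression in parentheses is $1/\lambda>1$. This proves (6).

The first bound in (7) is Lemma 4 with $t=1$. For the second, Lemma 5 with uniform $\mu$ gives $\sum_{S,w}(\beta^2N)^{-|S|}G(S,w)^2\le1$. ∎

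## 4. Proofs of the main results

For a real matrix $L$, let $\gamma_2(L)$ be the least value of $\max_x\|\xi_x\|\cdot\max_y\|\zeta_y\|$ over all factorizations $L(x,y)=\langle\xi_x,\zeta_y\rangle$. This is a norm.

**Proposition 7.** Let $C(x,y)=\mathbb E[AB\mid x,y]$ for an $m$-bit protocol using $(N,\beta)$-boxes, where $0<\beta<\beta_0(N)$. For every integer $D\ge0$ there is a decomposition $C=L+R$ with

$$\gamma_2(L)\le2^m\Lambda^D,\qquad \max_{x,y}|R(x,y)|\le2^m\lambda^{D+1}.$$

*Proof.* Both bounds are preserved by averaging, so fix all shared and private randomness. Let each party query any unused boxes at the end.

Fix a communication transcript $\tau$. Define a wiring for Alice by running her strategy on $x$ with the incoming messages prescribed by $\tau$. If she would ever send a message inconsistent with $\tau$, she instead queries her remaining boxes arbitrarily and sets $f_{x,\tau}(a)=0$. Otherwise $f_{x,\tau}(a)$ is her final sign. Define Bob's wiring and $g_{y,\tau}$ in the same way.

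The probability of an execution consistent with $\tau$ is the product (3) for these two wirings. Hence (4) gives

$$C(x,y)=\sum_\tau\sum_{S,w}F_{x,\tau}(S,w)\,G_{y,\tau}(S,w).$$

There are at most $2^m$ transcripts. Let $L$ consist of the terms with $|S|\le D$, and let $R$ be the rest. For each $\tau$, (7) bounds the $\gamma_2$ norm of its contribution to $L$ by $\Lambda^D$, and (6) bounds its contribution to $R$ by $\lambda^{D+1}$. ∎

### Proof of Theorem 1

By (1) and Proposition 7, the bias is at most

$$2^m\bigl(\Lambda^D\varepsilon+\lambda^{D+1}\bigr)$$

for every $D\ge0$. Put $d=\ln(1/\varepsilon)/\ln(\Lambda/\lambda)$, so that $\Lambda^d\varepsilon=\lambda^d=\varepsilon^\gamma$. Taking $D=\lfloor d\rfloor$ proves (2).

A Hadamard matrix of order $M$ has operator norm $\sqrt M$. By (1), its XOR game under the uniform distribution has

$$\varepsilon\le M^{-2}\cdot\sqrt M\cdot M=M^{-1/2}. \tag{8}$$

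For the inner product, $M=2^n$. Thus $\delta\le2^{m+1}2^{-\gamma n/2}$, which is the stated lower bound. ∎

### Proof of Theorem 2

Taking $t=1/(\log_2N-1)$ makes $N^{-t/(1+t)}=1/2$, which gives the first inequality. Theorem 1 gives the second.

The third is the argument of [3] with a larger majority gate. Let $k$ be the largest odd integer with $2^k\le N$, so that $k>\log_2N-2$. Use the box

$$c(u,v)=\beta\,\mathrm{Maj}(u_1v_1,\dots,u_kv_k),\qquad u,v\in\{\pm1\}^k .$$

Fix any function $h$. The parties share a uniform string $y'\in\{0,1\}^n$. Alice outputs $h(x,y')$. Bob outputs $1$ if $y'=y$, and an independent random sign otherwise. This has bias exactly $2^{-n}$ on every input.

Given a procedure of bias $e$, run $k$ independent copies and feed their outputs to one box. The new bias is $\varphi(e)=\beta M_k(e)$, where $M_k(e)$ is the expected majority of $k$ independent signs of mean $e$. We have $M_k(0)=0$ and

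$$M_k'(0)=k\binom{k-1}{(k-1)/2}2^{-(k-1)}\ge\sqrt{2k/\pi},$$

by the Wallis bound $\binom{2\ell}{\ell}4^{-\ell}\ge(\pi(\ell+\tfrac12))^{-1/2}$.

If $\beta>\sqrt{\pi/(2k)}$, then $\varphi'(0)>1$. So there are $\delta>0$ and $\kappa>1$, independent of $n$, such that $\varphi(e)\ge\kappa e$ on $[0,\delta]$. After finitely many iterations the bias is at least $\delta$. Alice then sends her sign to Bob. This is a collapse. ∎

### Proof of Corollary 3

Put $N=2^k$. The inner-product box achieves bias $\beta$ in the $k$-bit inner-product game. By (8), the quantum bias of that game is at most $N^{-1/2}$.

At $t=1$, the function $\sqrt t\,N^{-t/(1+t)}$ equals $N^{-1/2}$. Its logarithmic derivative there is $\frac12-\frac14\ln N$, which is negative for $N\ge8$. Hence $\beta_0(N)>N^{-1/2}$, and Theorem 1 applies to every $\beta$ strictly between these numbers. The size of the violation follows from $\beta_0(2^k)\ge1/(2\sqrt{k-1})$. ∎

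Both parties have $2^k$ inputs in this example, so the corollary also covers boxes shared in either orientation.

## 5. Further consequences

**No new function acquires constant complexity.** Suppose $h$ has an $m$-bit protocol of worst-case bias $\delta$, using boxes as in Theorem 1. Then its classical public-coin communication complexity is

$$O\bigl((2^{m+1}/\delta)^{2/\gamma}\bigr).$$

To prove this, take the least $D\ge0$ with $2^m\lambda^{D+1}\le\delta/2$ in Proposition 7. Then $hL\ge\delta/2$ entrywise, and $\Lambda^D\le(2^{m+1}/\delta)^{1/\gamma-1}$. Normalizing a factorization of $L$, and padding in orthogonal directions, gives unit vectors with

$$h(x,y)\langle\xi_x,\zeta_y\rangle\ge\eta:=(\delta/2^{m+1})^{1/\gamma}.$$

The signs of their projections on a shared Gaussian vector have correlation $\frac2\pi\arcsin\langle\xi_x,\zeta_y\rangle$. Sending $O(\eta^{-2})$ such signs therefore determines $h$ with bounded error.

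**An advantage in nonlocal computation need not cause collapse.** Linden et al. [14] showed that entanglement gives no advantage in games of the form $h(u\oplus v)$ with uniform $u$. Take $h(z)=(-1)^{z_1z_2+z_3z_4}$ with uniform inputs. Its matrix is Hadamard of order 16, so by (8) the classical and quantum biases are at most $1/4$. The box $c(u,v)=0.288\,h(u\oplus v)$ does better, and by Theorem 1 it does not cause collapse.

**Boxes with larger outputs.** Consider any no-signalling box of the form

$$P(a,b\mid u,v)=P(a\mid u)P(b\mid v)\bigl(1+K_{uv}(a,b)\bigr),$$

in which Alice has $N$ inputs and $d$ outputs. If $4\max|K|<\beta_0(Nd^2)$, it does not cause collapse.

Indeed, let Alice draw independent candidates $a_+,a_-$ from her marginal, and let Bob draw $b_+,b_-$ from his. They use an XOR box with inputs $(u,a_+,a_-)$ and $(v,b_+,b_-)$ and correlation $\sum_{s,s'=\pm}ss'K_{uv}(a_s,b_{s'})$. Each keeps the candidate indexed by their output sign. Since $K_{uv}$ has mean zero in each argument, this reproduces $P$ exactly, and Theorem 1 applies.

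## 6. What remains open

For $N\le7$, the maximum defining $\beta_0(N)$ is attained at $t=1$ and equals $N^{-1/2}$. The method therefore gives nothing new for CHSH, and the gap between $1/\sqrt2$ and $\sqrt{2/3}$ remains.

The protocols here are those of [3]: boxes, shared randomness and classical processing. I have not proved Theorem 1 when box queries are interleaved with measurements on shared entangled states.
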